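\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\NN{\mathbb N}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\kk{\Bbbk}\def\DD{\mathbb D}
\def\MM{\mathcal M}\def\cC{\mathcal C}\def\cG{\mathcal G}
\def\m{\mathfrak m}\def\n{\mathfrak n}\def\p{\mathfrak p}\def\q{\mathfrak q}
\def\cpx#1{#1^{\bullet}}\def\rH{\tilde H}\def\RG{{\rm R}\Gamma}
\def\Db{{\mathsf D}^b}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\depth}{depth}\DeclareMathOperator{\rint}{int}
\DeclareMathOperator{\chara}{char}\DeclareMathOperator{\rank}{rank}
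\DeclareMathOperator{\id}{id}

\title[Face rings with gluings and symmetries]
{Dualizing complexes of face rings \\ with gluings and symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yanagawa described a dualizing complex of the face ring $A_P$ of a simplicial poset.
We extend his theorem to the invariant ring $A_P^G$ of any group of automorphisms of $P$,
in every characteristic and over $\ZZ$. More generally, we treat the limit of any finite connected
diagram of positive affine monoid rings and face projections.
It follows that the depth of $A_P^G$ is a topological invariant of the orbit space.
We also show that a ring of multiplicative invariants over $\ZZ$ is Cohen--Macaulay if and only if
the group is generated by bireflections, which answers a question of Lorenz.
\end{abstract}

\maketitle

\section{Introduction}
In this paper $\kk$ is a field or $\ZZ$, and a {\it monoid} is a finitely generated submonoid $M$ of a lattice.
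Let $\ZZ M$ be the group and $\cC(M)\subset\ZZ M\otimes\RR$ the cone generated by $M$.
A {\it face} of $M$ is its intersection with a face of $\cC(M)$, and $M^\circ$ is the set of elements
lying in no proper face. We call $M$ {\it positive} if $0$ is its only unit, and {\it normal} if it equals
$\overline M:=\ZZ M\cap\cC(M)$. It is {\it seminormal} if $F^\circ=\ZZ F\cap\rint\cC(F)$ for every face $F$,
where $\rint$ is the relative interior (cf.\ \cite{RR}). We write $\kk[M]=\bigoplus_{a\in M}\kk\,t^a$.

A {\it monoidal diagram} $\MM$ consists of a finite connected directed graph,
a positive monoid $M_x$ for each vertex $x$, and an isomorphism $f$ of $M_x$ onto a face of $M_y$
for each arrow $x\to y$. Loops and multiple arrows are allowed, and no commutativity is required.
This is the monoid version of the generalized cone complexes of \cite{ACP}.
An arrow gives a surjection $f^*:\kk[M_y]\to\kk[M_x]$, which sends $t^{f(a)}$ to $t^a$ and the other monomials to $0$.
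The {\it face ring} of $\MM$ is
$$A:=\varprojlim\kk[M_x]=\Bigl\{\,(u_x)\in\prod_x\kk[M_x]\ \Big|\ f^*u_y=u_x\text{ for all arrows }f:x\to y\,\Bigr\}.$$
It is a finitely generated $\kk$-algebra (Lemma~\ref{finite}).

For example, let $P$ be a simplicial poset, and $M_x$ the free monoid on the atoms below $x\in P$.
The inclusions $M_x\subset M_y$ for $x\le y$ form a diagram, whose face ring is Stanley's ring $A_P$ (see \cite{St91,LP}).
If a finite group $G$ acts on $P$ and we add the arrows $g:M_x\to M_{gx}$, we get the invariant ring $A_P^G$.
For a boolean algebra $P$, this is the ring $\kk[t_1,\dots,t_n]^G$ of a permutation group.
Toric face rings are further examples, and one may also glue two faces of the same cone to each other.

Write a finitely generated $\kk$-algebra $B$ as a quotient of a polynomial ring $T$ in $r$ variables.
By {\it the} dualizing complex of $B$ we mean $\cpx D_B:=\RHom_T(B,T)[r]\in\Db(\Mod B)$.
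It is independent of $T$, and $\RHom_B(B',\cpx D_B)\cong\cpx D_{B'}$ for every finite $B$-algebra $B'$ (see \cite{Ha}).

A {\it flag} of a positive monoid $M$ is a chain $\tau=(F_1\subsetneq\dots\subsetneq F_i)$ of nonzero faces, where $i\ge0$.
Set $|\tau|:=i$ and $F_\tau:=F_i$, with $F_\emptyset:=0$.
Let $E^{-i}(M)$ be the free $\kk$-module on the symbols $e(\tau,a)$ with $|\tau|=i$ and
$a\in F_\tau-M\subset\ZZ M$. We put $e(\tau,a):=0$ for the other $a\in\ZZ M$. The formulas
\begin{equation}\label{formulas}
t^b\cdot e(\tau,a)=e(\tau,a+b),\qquad
\partial e(\tau,a)=\sum_{j=1}^i(-1)^{j-1}e(\tau\setminus F_j,\,a)
\end{equation}
make $\cpx E(M)$ a complex of $\kk[M]$-modules.
The symbols with $a\in\cC(M)$ span a subcomplex $\cpx I(M)$ of finitely generated modules, with
$$I^{-i}(M)=\bigoplus_{|\tau|=i}\kk[\,\overline{F_\tau}\,].$$
Both complexes are covariant for embeddings of faces (Lemma~\ref{carrier}). So we have the complexes of $A$-modules
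$$\cpx E_A:=\varinjlim\cpx E(M_x)\qquad\text{and}\qquad\cpx I_A:=\varinjlim\cpx I(M_x).$$
These are the ordinary termwise colimits, not the derived ones.

\begin{thm}\label{main}
Let $A$ be the face ring of a monoidal diagram $\MM$.
\begin{itemize}
\item[(a)] $\cpx E_A\cong\cpx D_A$ in $\Db(\Mod A)$.
\item[(b)] $\cpx I_A\cong\cpx D_A$ in $\Db(\Mod A)$ if and only if all $M_x$ are seminormal.
In this case the inclusion $\cpx I_A\subset\cpx E_A$ is a quasi-isomorphism.
\end{itemize}
\end{thm}

Monoids with units are treated in Theorem~\ref{units}, and arbitrary coefficient rings with a dualizing complex
in Proposition~\ref{base}. For $A=A_P^G$, the theorem gives a dualizing complex with the terms
$$I_A^{-i}=\Bigl(\ \bigoplus_{\hat0<x_1<\dots<x_i}\kk[M_{x_i}]\Bigr)_G,$$
where $(-)_G$ denotes coinvariants. The order of $G$ need not be invertible in $\kk$.

Gluing the cones gives the space $Y:=\varinjlim\cC(M_x)$, which is the open cone over a compact polyhedron $X$.
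For $A=A_P^G$, the space $X$ is the quotient by $G$ of the cell complex of $P$.

\begin{cor}[see Theorem~\ref{topological}]
Let $\kk$ be a field and let all $M_x$ be normal. Then the depth of $A$, the Cohen--Macaulay, Buchsbaum and
Gorenstein* properties, and the conditions $(S_r)$ are determined by the homeomorphism type of $X$ and $\chara(\kk)$.
\end{cor}

An automorphism $g$ of a monoid $M$ is a {\it bireflection} if $\rank(g-1)\le2$ on $\ZZ M$.

\begin{cor}[see Theorem~\ref{bireflection}]\label{intro bi}
Let $M$ be a normal monoid, possibly with units, and $G\subset\Aut(M)$ a finite group.
Then $\ZZ[M]^G$ is Cohen--Macaulay if and only if $G$ is generated by bireflections.
In this case every isotropy group is generated by bireflections.
\end{cor}

For $M=\ZZ^n$, Lorenz \cite{Lo} showed that the Cohen--Macaulay property forces the {\it abelianized}
isotropy groups to be generated by bireflections, and asked whether the same is true for the isotropy groups themselves.
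For $M=\NN^n$, Corollary~\ref{intro bi} is a theorem of Blum-Smith and Marques \cite{BM}.
We follow them in using Lange's work \cite{La1} on orbit spaces.

The closest earlier results to Theorem~\ref{main} are Ishida's complex for one monoid ring \cite{I},
Yanagawa's theorem for $A_P$ \cite[Theorem~1.1]{Y11}, and the theorems for toric face rings
with normal monoids (Okazaki and Yanagawa \cite{OY}) and with seminormal monoids (Yanagawa \cite{Y15}).
The complex of \cite{Y11} has recently been studied further by Shibata and Yanagawa \cite{SY1,SY2}.
In these results no face is glued to itself by a nontrivial automorphism, and the complex has one summand for each face.
We recover them in Proposition~\ref{cellular}. That form of the complex fails for modular invariants
(Remark~\ref{failure}), which is why we use flags.
For permutation groups, the canonical module is computed in \cite{Ma},
and an algorithmic test for the Cohen--Macaulay property is given in \cite{CW}.

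The plan of dualizing a \v Cech type complex and then taking its nonnegative part comes from \cite{Y11,Y15}.
The use of flags for permutation invariants goes back to Garsia and Stanton \cite{GS}.
Two new difficulties arise: taking invariants is not exact, and $A$ need not be graded.
We handle the first by an equivariant homotopy, and the second by gluing after applying the duality.

\section{The proof of Theorem~\ref{main}}
All monoids in this section and the next are positive. Such a monoid $M$ has a unique minimal generating set,
so $\Aut(M)$ is finite. The minimal generators of a face $F$ are those of $M$ which lie in $F$.
Their sum $v_F$ belongs to $F^\circ$. We write $F\vee F'$ for the smallest face containing $F$ and $F'$.

\begin{lem}\label{finite}
$A$ is a finitely generated $\kk$-algebra, and each $\kk[M_x]$ is a finite $A$-module.
\end{lem}

\begin{proof}
For $i\ge1$, let $\theta_i(M)$ be the $i$th elementary symmetric function of the monomials $t^a$,
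where $a$ runs over the minimal generators of $M$. Then $\theta_i:=(\theta_i(M_x))_x$ belongs to $A$,
and $\theta_i=0$ for $i\gg0$. The ring $\prod_x\kk[M_x]$ is a finite module over
$\kk[\theta_1,\theta_2,\dots]$, and hence so is its subring $A$.
\end{proof}

\begin{lem}\label{carrier}
For a face $F'$ of $M$, the complex $\cpx E(F')$ is a subcomplex of $\kk[M]$-modules of $\cpx E(M)$,
and $\cpx I(F')=\cpx E(F')\cap\cpx I(M)$.
For each basis element $e(\tau,a)$ there is a smallest face $F'$ with $e(\tau,a)\in\cpx E(F')$, called its {\rm carrier}.
The carrier is $M$ if and only if $-a\in M^\circ-F_\tau$.
\end{lem}

\begin{proof}
Let $F\subset F'$ be faces, and $a=b-c$ with $b\in F$ and $c\in M$.
Then $a\in\ZZ F'$ if and only if $c\in F'$. Hence $(F-M)\cap\ZZ F'=F-F'$.
If $a\in\cC(M)$, then $a+c=b$ forces $a,c\in\cC(F)$. Hence $(F-M)\cap\cC(M)=\overline F$.
A linear form which vanishes on $F'$ and is positive on $M\setminus F'$ shows that
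the monomials outside $F'$ kill $\cpx E(F')$. This proves the first assertion.

Now take $F=F_\tau$. By the above, the carrier is the smallest face containing $F$ and $c$,
that is, the smallest face containing $c+v_F$. So it is $M$ if $c\in M^\circ$.
Conversely, if it is $M$, then $-a=(c+v_F)-(b+v_F)\in M^\circ-F$.
\end{proof}

Set $\cpx E_\circ(M):=\cpx E(M)/\sum_{F\ne M}\cpx E(F)$. The elements with carrier $M$ form its basis.

We first study one monoid $M$ with a group $G\subset\Aut(M)$. Set $R:=\kk[M]$ and $B:=R^G$.
We grade these rings by a $G$-invariant linear form $\ZZ M\to\ZZ$ which is positive on $M\setminus0$, and set $\n:=B_{>0}$.
Let $K_\bullet$ be the chain complex in which $K_i$ is the free abelian group on the flags with $|\tau|=i$, and
$\partial\tau=\sum_j(-1)^{j-1}(\tau\setminus F_j)$. Define
$$\cpx L:=\{\,\varphi\in\Hom(K_\bullet,\kk[\ZZ M])\mid\varphi(\tau)\in\kk[M-F_\tau]\text{ for all }\tau\,\}.$$
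This is a complex of $R$-modules with a $G$-action, and $L^i=\bigoplus_{|\tau|=i}\kk[M-F_\tau]$.

\begin{lem}\label{cech}
Let $G'\subset G$ be a subgroup, and $W$ a graded $R$-module with a compatible $G'$-action.
Set $\cpx C:=(\cpx L\otimes_RW)^{G'}$. Then the natural maps
$$\cpx C\longleftarrow\RG_\n(\cpx C)\longrightarrow\RG_\n(C^0)=\RG_\n(W^{G'})$$
are isomorphisms in the derived category of graded $B$-modules.
\end{lem}

\begin{proof}
For any graded ring $B'$ between $B$ and $R$, the ideals $\n B'$ and $B'_{>0}$ have the same radical.
So we may assume that $G'=G$.

For $i>0$, the module $C^i$ is a direct sum of modules $(\kk[M-F_\tau]\otimes_RW)^{G_\tau}$,
where $\tau\ne\emptyset$ and $G_\tau$ is its stabilizer.
The monomial with exponent $v_{F_\tau}$ lies in $(R^{G_\tau})_{>0}$ and acts bijectively on this summand.
Hence $\RG_\n(C^i)=0$, and the right map is an isomorphism.

For the left map, it suffices to show that $\cpx C_\q$ is exact for each prime $\q\not\supset\n$ of $B$.
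We have $R\otimes_B\widehat{B_\q}=\prod\widehat{R_\p}$, where $\p$ runs over the primes above $\q$,
and $G$ permutes the factors transitively. Fix one $\p$, with stabilizer $G_\p$.
Since invariants commute with flat base change,
$$\cpx C\otimes_B\widehat{B_\q}\cong(\cpx L\otimes_R\widehat{R_\p}\otimes_RW)^{G_\p}.$$
The set $F:=\{a\in M\mid t^a\notin\p\}$ is a $G_\p$-stable face. It is nonzero because $\q\not\supset\n$.
Moreover, $\widehat{R_\p}$ is an algebra over $R':=\kk[M-F]$.
So it is enough to contract $\cpx L\otimes_RR'$ by an $R'$-linear $G_\p$-equivariant homotopy.
This complex consists of the $\varphi$ with $\varphi(\tau)\in\kk[M-(F_\tau\vee F)]$ for all $\tau$.

We use the chain form of Quillen's conical contraction \cite{Q}.
For order preserving maps $u\le w$ from the poset of nonzero faces to itself, consider the prism operator
$$\pi_{u,w}(F_1,\dots,F_i):=\sum_{j=1}^i(-1)^{j-1}(uF_1,\dots,uF_j,wF_j,\dots,wF_i),$$
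where a sequence with a repetition is $0$. It satisfies $\partial\pi_{u,w}+\pi_{u,w}\partial=w_*-u_*$ on $K_\bullet$.
Let $w(F'):=F'\vee F$, and let $c$ be the constant map with value $F$.
Let $h_0$ send the empty flag to $(F)$ and all other flags to $0$, so that $\partial h_0+h_0\partial=c_*$. Then
$$h:=\pi_{c,w}-\pi_{\id,w}+h_0$$
commutes with $G_\p$ and satisfies $\partial h+h\partial=\id$.
Every face occurring in $h(\tau)$ is contained in $F_\tau\vee F$.
Therefore $\varphi\mapsto\varphi\circ h$ preserves $\cpx L\otimes_RR'$, and it is the required homotopy.
\end{proof}

For a finitely generated graded $B$-module $U$, graded local duality gives a natural isomorphism
\begin{equation}\label{local duality}
\RHom_B(U,\cpx D_B)\cong(\RG_\n U)^\vee,
\end{equation}
where $(-)^\vee$ is the derived $\ZZ$-graded $\kk$-dual. This is valid for $\kk=\ZZ$ as well.
Indeed, let $B$ be a graded quotient of a polynomial ring $T$ in $r$ variables of positive degree.
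Then $\RG_{T_{>0}}T$ is a $\kk$-free module placed in cohomological degree $r$, and its graded dual is a twist of $T$.
Since $\RG_\n U=U\otimes_T^{\rm L}\RG_{T_{>0}}T$, we get \eqref{local duality} by adjunction.

\begin{prop}\label{one cone}
Let $F$ be a face of $M$. The three complexes in
$$\cpx E(F)\longrightarrow\cpx E(M)\longrightarrow\cpx E_\circ(M)_G$$
have finitely generated cohomology over $B$. The functor $\RHom_B(-,\cpx D_B)$ takes this diagram
to one isomorphic to the diagram of modules
$$\kk[F]\longleftarrow R\longleftarrow\kk[M^\circ]^G$$
given by the projection and the inclusion. The identifications of the $0$th cohomology with $\kk[F]$ and $R$ are $R$-linear.
\end{prop}

\begin{proof}
Let $(W,G')$ be $(\kk[F],1)$, $(R,1)$ or $(\kk[M^\circ],G)$, and let $\cpx E$ be
$\cpx E(F)$, $\cpx E(M)$ or $\cpx E_\circ(M)$ respectively.
Pair $e(\tau,a)$ with $\varphi\in\cpx L\otimes_RW$ by taking the coefficient of $t^{-a}$ in $\varphi(\tau)$.
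By Lemma~\ref{carrier}, this identifies $\cpx E$ with the $\ZZ M$-graded $\kk$-dual of $\cpx L\otimes_RW$.

As a complex of $\kk$-modules, $\cpx C=(\cpx L\otimes_RW)^{G'}$ is the direct sum of its parts $\cpx C_o$
for the orbits $o\in\ZZ M/G'$. Each part is a bounded complex of finite free modules.
Since $G'$ permutes the monomial bases, and orbit sums are dual to orbit classes, we have
$\cpx E_{G'}=\bigoplus_o\Hom_\kk(\cpx C_o,\kk)$.
The complex $(\cpx C)^\vee$ is obtained by replacing the sum with the product in each $\ZZ$-degree.
By Lemma~\ref{cech}, $H^i(\cpx C)\cong H^i_\n(W^{G'})$, which is a finite $\kk$-module in each degree.
So all but finitely many $\cpx C_o$ of a given degree are exact, hence contractible.
Thus the $B$-linear map $\cpx E_{G'}\to(\cpx C)^\vee$ is a quasi-isomorphism, and \eqref{local duality} gives
$$\cpx E_{G'}\cong\RHom_B(W^{G'},\cpx D_B).$$
Each step is natural for the maps of the complexes $\cpx C$ induced by $R\to\kk[F]$, by $\kk[M^\circ]^G\subset R$,
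and, when $G'=1$, by multiplication with a monomial. The assertion now follows from biduality.
\end{proof}

We return to the diagram $\MM$. Let $\cG$ be the following groupoid.
Its objects are the pairs $(x,F)$ with $F$ a face of $M_x$, which we denote simply by $F$.
Its morphisms are the monoid isomorphisms obtained by composing restrictions $F\to f(F)$ of arrows and their inverses.
A {\it cell} is a connected component of $\cG$. For each cell $\sigma$, choose an object $M_\sigma$,
and let $G_\sigma\subset\Aut(M_\sigma)$ be its automorphism group in $\cG$.
The zero faces form a single cell, since $\MM$ is connected. We have
$$|\MM|:=\varinjlim M_x=\coprod_\sigma M_\sigma^\circ/G_\sigma.$$
Each $a\in|\MM|$ has finitely many representatives $b\in\coprod_xM_x$, and the sums $t^a:=\sum_bt^b$ form a $\kk$-basis of $A$.
Likewise, the classes of the $e(\tau,a)$ form a basis of $\cpx E_A$, and $\cpx I_A$ is spanned by a part of this basis.

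Number the cells $\sigma_0,\dots,\sigma_m$ so that their dimensions do not decrease.
Let $\cG_j$ be the union of $\sigma_0,\dots,\sigma_j$, and let $\cpx E_j\subset\cpx E_A$ be the sum of the images of
the $\cpx E(F)$ for $F\in\cG_j$. Let $A_j$ be the ring of families $(u_F)\in\prod_{F\in\cG_j}\kk[F]$ which are compatible with
the morphisms of $\cG$ and with the projections to faces. Thus $\cpx E_m=\cpx E_A$ and $A_m=A$.
Set $\cpx E_{-1}=0$ and $A_{-1}=0$. The arrows preserve carriers. So comparing bases gives, for $\sigma=\sigma_j$,
the $A$-linear exact sequences
\begin{gather}
0\to\cpx E_{j-1}\to\cpx E_j\to\cpx E_\circ(M_\sigma)_{G_\sigma}\to0,\label{filtration}\\
0\to\kk[M_\sigma^\circ]^{G_\sigma}\to A_j\to A_{j-1}\to0.\notag
\end{gather}

\medskip
\noindent{\it The proof of Theorem~\ref{main}.}
(a) Represent $\cpx D_A$ by a bounded complex of injectives. Set $\DD:=\Hom_A^\bullet(-,\cpx D_A)$ and $N:=H^0\circ\DD$.
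On complexes of modules over a finite $A$-algebra $B$, the functor $\DD$ is isomorphic to $\RHom_B(-,\cpx D_B)$.
By Lemma~\ref{finite}, we can therefore apply Proposition~\ref{one cone} to $\DD$.
For each $F\in\cG$, it shows that $N_F:=N(\cpx E(F))$ is a free $\kk[F]$-module of rank one,
and that $N_F\to N_{F'}$ sends generators to generators for $F'\subset F$.

The $A$-module $\cpx E(0)=\kk$ is the same for all vertices $x$. Fix a generator $\nu_0$ of $N_0$.
The units of $\kk[F]$ are those of $\kk$, so $N_F$ has a unique generator $\nu_F$ which maps to $\nu_0$.
By uniqueness, the $\nu_F$ are compatible with the morphisms of $\cG$ and with the inclusions of faces.
For $\xi\in N(\cpx E_j)$ and $F\in\cG_j$, write the image of $\xi$ in $N_F$ as $u_F\nu_F$.
Then $\eta_j(\xi):=(u_F)_F$ defines an $A$-linear map $\eta_j:N(\cpx E_j)\to A_j$.

By \eqref{filtration}, Proposition~\ref{one cone} and induction, $\cpx E_j$ has finitely generated cohomology,
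and $\DD(\cpx E_j)$ has cohomology only in degree $0$. So we have a commutative diagram with exact rows
$$\begin{CD}
0@>>>N(\cpx E_\circ(M_\sigma)_{G_\sigma})@>>>N(\cpx E_j)@>>>N(\cpx E_{j-1})@>>>0\\
@.@VVV@VV{\eta_j}V@VV{\eta_{j-1}}V\\
0@>>>\kk[M_\sigma^\circ]^{G_\sigma}@>>>A_j@>>>A_{j-1}@>>>0.
\end{CD}$$
The left vertical map is induced by $\cpx E(M_\sigma)\to\cpx E_\circ(M_\sigma)_{G_\sigma}$.
It is bijective by Proposition~\ref{one cone}, because the generator corresponding to $1\in R$ there
differs from $\nu_{M_\sigma}$ by a unit of $\kk$. By induction, all $\eta_j$ are bijective.
Hence $\DD(\cpx E_A)\cong A$, and $\cpx E_A\cong\DD\DD(\cpx E_A)\cong\cpx D_A$.

(b) Assume that all $M_x$ are seminormal. Take a cell $\sigma\ne\sigma_0$, and set $M:=M_\sigma$ and $G:=G_\sigma$.
As a complex of $\kk$-modules,
$$\cpx E_\circ(M)_G=\bigoplus_{a\in\ZZ M/G}(\cpx E_\circ(M)_a)_{G_a}.$$
In the filtration \eqref{filtration}, the subcomplex $\cpx I_A$ contributes the summands with $a\in\cC(M)$.
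We have to show that the other summands are exact.

The basis of $\cpx E_\circ(M)_a$ corresponds to the flags $\tau$ with $-a\in M^\circ-F_\tau$.
Since $M^\circ=\ZZ M\cap\rint\cC(M)$, this condition is equivalent to $-a\in\rint\cC(M)-\cC(F_\tau)$.
Indeed, if $c\in\cC(F_\tau)$ and $c-a\in\rint\cC(M)$, then $b-a\in M^\circ$ for any $b\in F_\tau\cap(c+\cC(F_\tau))$.
Hence the summands for $a$ and for $ka$ are isomorphic for all $k\ge1$.

Let $\mu(a)$ be the minimum of $\ell(a)$ over the primitive linear forms $\ell$ which define the facets of $\cC(M)$
and are nonnegative on $M$. Then $\mu$ is $G$-invariant, and $\mu(a+b)\ge\mu(a)$ for $b\in M$.
The cohomology of $\cpx E_\circ(M)_G$ is finitely generated over $\kk[M]^G$, so $\mu$ is bounded below
on the degrees where it is nonzero. If $a\notin\cC(M)$, then $\mu(ka)\to-\infty$ as $k\to\infty$.
So the summand for $a$ is exact.

For the converse we argue as in \cite{Y15}. The seminormalization
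${}^+M:=\bigcup_F(\ZZ F\cap\rint\cC(F))$ is a positive monoid with the faces ${}^+F$, and $\overline{{}^+F}=\overline F$.
The ${}^+M_x$ form a diagram whose face ring ${}^+\!A$ is a finite extension of $A$,
and $\cpx I_A=\cpx I_{{}^+\!A}$ as complexes of $A$-modules. By the first half, $\DD(\cpx I_A)\cong{}^+\!A$.
If $\cpx I_A\cong\cpx D_A$, then ${}^+\!A=Au$ for some $u$. Writing $1=cu$ and $u^2=c'u$ with $c,c'\in A$,
we get $u=cu^2=c'\in A$. Hence ${}^+\!A=A$. Every monomial of $\kk[{}^+M_x]$ occurs in a basis element of ${}^+\!A$,
so ${}^+M_x=M_x$ for all $x$.
\qed

\section{Local homology and topological properties}
In this section all $M_x$ are normal. Then $\cpx I_A=\bigoplus_{a\in|\MM|}(\cpx I_A)_a$ as a complex of $\kk$-modules,
and $|\MM|$ is a subset of $Y=\varinjlim\cC(M_x)$. Set $X:=(Y\setminus0)/\RR_{>0}$.

The cones $c(\tau):=\sum_{F\in\tau}\RR_{>0}\,v_F$, with $c(\emptyset)=\{0\}$, form the barycentric subdivision of $\cC(M_x)$.
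The arrows respect these subdivisions, and a morphism of $\cG$ which stabilizes $\tau$ fixes $c(\tau)$ pointwise.
Hence $X$ is a cell complex with one simplex for each class of nonempty flags, and $Y$ is the open cone over $X$.
The one-point compactification $Y^+$ is a CW complex. Its cells are $\infty$ and one cell $c(\tau)$
of dimension $|\tau|$ for each class of flags.

The next result extends Hochster's formula, and Duval's formula \cite[Theorem~5.9]{Du} for $A_P$.

\begin{thm}\label{hochster}
For all $i$ and all $a\in|\MM|$, we have $H^{-i}(\cpx I_A)_a\cong H_i(Y,Y\setminus a;\kk)$.
\end{thm}

\begin{proof}
We form a new diagram $\MM'$. Its vertices are the pairs $(x,b)$, where $b\in M_x$ represents $a$,
and the monoid at $(x,b)$ is $M_x$. Each arrow $f:x\to y$ gives arrows $(x,b)\to(y,f(b))$.
The points $b$ define one element $a'$ of $|\MM'|\subset Y'$, and $(\cpx I_{A'})_{a'}=(\cpx I_A)_a$.
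The map $\coprod_x\cC(M_x)\to Y$ is closed and has finite fibers. So the preimage of a small open neighborhood $U$ of $a$
is a disjoint union of small neighborhoods $U_b$ of the representatives, with $f^{-1}(U_{f(b)})=U_b$ for each arrow $f$.
Gluing the $U_b$ gives both $U$ and a neighborhood of $a'$ in $Y'$.
Replacing $\MM$ by $\MM'$, we may thus assume that $a$ has exactly one representative $b$ in each $M_x$.

Let $Z\subset Y^+$ be the union of $\infty$ and the images of the faces of the $\cC(M_x)$ which do not contain $b$.
Then $c(\tau)\not\subset Z$ if and only if $b\in F_\tau$. So $(\cpx I_A)_a$ is the cellular chain complex of $(Y^+,Z)$,
and it remains to show that $Z$ is a deformation retract of $Y^+\setminus a$.

For $p\in\cC(M_x)\setminus b$, set
$$\gamma(p):=\inf\{\,s>0\mid b+(p-b)/s\in\cC(M_x)\,\}.$$
This function is compatible with the arrows. It is the maximum of $0$ and the numbers $1-\ell(p)/\ell(b)$,
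where $\ell$ runs over the facet forms with $\ell(b)>0$. Hence $\gamma$ is continuous with values in $[0,1]$,
and $\gamma(p)=1$ exactly when $p$ maps into $Z$. The maps
$$p\longmapsto b+\frac{p-b}{1-s+s\gamma(p)}\qquad(0\le s\le1)$$
give the required retraction. Here $\infty$ stays fixed, and the value is $\infty$ when the denominator vanishes.
\end{proof}

In the rest of this section $\kk$ is a field. Let $d:=\dim A=\dim Y$, and let $\m$ be the maximal ideal
spanned by the $t^a$ with $a\ne0$. By local duality, $H^i_\m(A)$ is the Matlis dual of $H^{-i}(\cpx I_A)_\m$.
The local homology of $Y$ is constant along each $c(\tau)$, so
$$Y_i:=\{\,p\in Y\mid H_i(Y,Y\setminus p;\kk)\ne0\,\}$$
is a union of such cones. The empty set and the zero module are given the dimension $-\infty$.

\begin{lem}\label{dimension}
$\dim H^{-i}(\cpx I_A)=\dim H^{-i}(\cpx I_A)_\m=\dim Y_i$.
\end{lem}

\begin{proof}
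Set $H:=H^{-i}(\cpx I_A)$ and $\delta:=\dim Y_i$. By Theorem~\ref{hochster}, we may assume that $\delta\ge0$.
Let $\lambda_-(a)$ and $\lambda_+(a)$ be the least and the greatest number of terms in an expression of $a$
as a sum of minimal generators. These are well defined on $|\MM|$, and on each $M_x$ they lie between
two positive multiples of a linear form. By Theorem~\ref{hochster} and counting lattice points in the cones $c(\tau)$,
both sums $\sum_{\lambda_\pm(a)<k}\dim_\kk H_a$ lie between two positive multiples of $k^\delta$ for $k\gg0$.

Since $\m^kH\subset\bigoplus_{\lambda_+(a)\ge k}H_a$, the Hilbert--Samuel function gives $\dim H_\m\ge\delta$.
Next take finite dimensional subspaces $V\ni1$ and $H'$ which generate the algebra $A$ and the module $H$ respectively.
Since $\lambda_-$ is subadditive, $V^kH'\subset\bigoplus_{\lambda_-(a)<ck}H_a$ for some constant $c$ and all $k\ge1$.
As $\dim_\kk V^kH'$ grows like $k^{\dim H}$, we get $\dim H\le\delta$.
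\end{proof}

As in \cite{Y11}, we call $A$ {\it Gorenstein*} if it is Cohen--Macaulay and its canonical module
$\omega:=H^{-d}(\cpx I_A)$ is generated by one element of $\omega_0$.

\begin{thm}\label{topological}
With the above notation, the following hold.
\begin{itemize}
\item[(a)] $\depth A_\m=\min\{\,i\mid Y_i\ne\emptyset\,\}$, and $A$ is Cohen--Macaulay if and only if
$Y_i=\emptyset$ for all $i<d$.
\item[(b)] $A_\m$ is Buchsbaum if and only if $Y_i\subset\{0\}$ for all $i<d$.
\item[(c)] For $r\ge2$, $A$ satisfies $(S_r)$ if and only if $\dim Y_i\le i-r$ for all $i<d$.
\item[(d)] $A$ is Gorenstein* if and only if $Y$ has the local homology of $\RR^d$ over $\kk$ at every point.
\end{itemize}
\end{thm}

\begin{proof}
For a prime $\p$ of $A$, Theorem~\ref{main} and local duality give
\begin{equation}\label{depth}
\depth A_\p=\min\{\,i\mid H^{-i}(\cpx I_A)_\p\ne0\,\}-\dim A/\p.
\end{equation}
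Together with Lemma~\ref{dimension}, this proves (a).

(b) By Schenzel \cite{Sc}, $A_\m$ is Buchsbaum if and only if the cohomological truncation of $(\cpx D_A)_\m$ to
degrees $>-d$ is isomorphic in the derived category to a complex of $A/\m$-vector spaces.
So the condition is necessary by Lemma~\ref{dimension}.
If it holds, the $A$-linear projection $\cpx I_A\to(\cpx I_A)_0$ is bijective on $H^{-i}$ for $i<d$,
and its target is killed by $\m$. Hence $A_\m$ is Buchsbaum.

(c) If $A$ is equidimensional, the assertion follows from \eqref{depth} and Lemma~\ref{dimension}.
Both conditions force this. Indeed, $(S_2)$ makes the catenary local ring $A_\m$ equidimensional,
and every minimal prime of $A$, being the kernel of some $A\to\kk[M_x]$, lies in $\m$.
On the other hand, a minimal prime of dimension $i$ lies in the support of $H^{-i}(\cpx I_A)$.

(d) By (a), we may assume that $A$ is Cohen--Macaulay. For $z\in\omega_0$ we have $t^az\in\omega_a$.
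If $z$ generates the faithful module $\omega$, then $\dim_\kk\omega_a=1$ for all $a$.
Every $c(\tau)$ meets $|\MM|$, so the condition on $Y$ follows from Theorem~\ref{hochster}.

Conversely, this condition says that $X$ is a $\kk$-homology sphere, and it gives $\dim_\kk\omega_a=1$ for all $a$.
The fundamental cycle $z\in\omega_0=\rH_{d-1}(X;\kk)$ has a nonzero coefficient at each class of flags with $|\tau|=d$.
Such a flag of $M_\sigma$ has trivial stabilizer in $G_\sigma$, so the corresponding summand of $I_A^{-d}$ is $\kk[M_\sigma]$.
Since $X$ is pure, $A$ embeds into the product of these rings. Hence $t^az\ne0$ for all $a$, and $\omega=Az$.
\end{proof}

\section{Monoids with units and multiplicative invariants}
Now we allow the monoids of $\MM$ to have units. The ring $A$ and the groups $G_\sigma$ are defined as before.
We assume that all $G_\sigma$ are finite, which is no longer automatic.
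Then every class in $\coprod_xM_x$ is finite. So we can choose finite generating sets $\Omega_x\ni0$ of the $M_x$ with
$f(\Omega_x)=\Omega_y\cap f(M_x)$ for each arrow. Let $Q_x$ be the convex hull of $\Omega_x$.

For a chain $\tau$ of $i+1$ nonempty faces of $Q_x$ whose largest member $Q'$ contains $0$, set $F_\tau:=M_x\cap\RR_{\ge0}Q'$.
Let $E^{-i}(M_x,Q_x)$ be the free $\kk$-module on the $e(\tau,a)$ with $a\in F_\tau-M_x$.
We define the module structure and the differential by \eqref{formulas}, all other symbols being $0$.

\begin{thm}\label{units}
$A$ is a finitely generated $\kk$-algebra, and $\cpx E:=\varinjlim\cpx E(M_x,Q_x)$ is isomorphic to $\cpx D_A$ in $\Db(\Mod A)$.
\end{thm}

\begin{proof}
Let $M'_x\subset M_x\oplus\ZZ$ be the positive monoid generated by $\Omega_x\times\{1\}$.
These form a monoidal diagram with the arrows $f\oplus\id$. Its face ring $A'$ contains $s:=t^{(0,1)}$,
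and $A'[s^{-1}]=A[s^{\pm1}]$, because localization commutes with finite limits. Hence $A$ is finitely generated, and
\begin{equation}\label{dehom}
\cpx D_{A'}[s^{-1}]\cong\cpx D_A[1]\otimes_\kk\kk[s^{\pm1}].
\end{equation}
The nonzero faces $F'$ of $M'_x$ correspond to the nonempty faces $Q'$ of $Q_x$.
If $(0,1)\notin F'$, then every element of a summand of $\cpx E(M'_x)$ with largest face $F'$ is killed by a power of $s$.
Otherwise $0\in Q'$, and $F'-M'_x=(F-M_x)\oplus\ZZ$ for $F=M_x\cap\RR_{\ge0}Q'$.
Thus $\cpx E_{A'}[s^{-1}]\cong\cpx E[1]\otimes_\kk\kk[s^{\pm1}]$.
Now use Theorem~\ref{main} and \eqref{dehom}, and take the derived base change along $s\mapsto1$.
\end{proof}

From now on, $M$ is a normal monoid, possibly with units, and $G\subset\Aut(M)$ is a finite group.
Give $V:=\ZZ M\otimes\RR\cong\RR^n$ an invariant inner product, and let $S$ be the unit sphere.
Choose a $G$-stable lattice polytope $Q\ni0$ with $\RR_{\ge0}Q=\cC(M)$.
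Let $\cpx\Sigma$ be the augmented chain complex of the barycentric subdivision of $\partial Q$,
with the chains of $i$ faces placed in cohomological degree $-i$.
For $G=1$, the next result is the Danilov--Stanley description of the canonical module.

\begin{thm}\label{sphere}
The dualizing complex of $\kk[M]^G$ is isomorphic to $(\kk[M^\circ]\otimes_\ZZ\cpx\Sigma)_G$.
Its cohomology in degree $-i$ is
$$\bigoplus_{a\in M^\circ/G}\rH_{i-1}(S/G_a;\kk).$$
If $\kk$ is a field, then $\kk[M]^G$ is Cohen--Macaulay if and only if
\begin{equation}\label{CM}
\rH_i(S/G_v;\kk)=0\quad\text{for all $v\in V$ and all $i<n-1$.}
\end{equation}
\end{thm}

\begin{proof}
Let $M'$ be the normal positive monoid of all lattice points in the cone over $Q\times\{1\}$.
By Theorem~\ref{main}, $\cpx I(M')_G$ is the dualizing complex of $A':=\kk[M']^G$.
If $a$ lies on the boundary of $\cC(M')$, then both $Y=\cC(M')/G$ and $Y\setminus a$ contract
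along straight lines to the fixed interior point $v_{M'}$. By Theorem~\ref{hochster}, we may therefore
replace $\cpx I(M')_G$ by its subcomplex in the degrees $a\in(M')^\circ$.
Only the flags ending in $M'$ occur there, so this subcomplex is isomorphic to $(\kk[(M')^\circ]\otimes\cpx\Sigma)_G[1]$.
Inverting $s=t^{(0,1)}$ turns $A'$ into $\kk[M]^G[s^{\pm1}]$, and $\kk[(M')^\circ]$ into $\kk[M^\circ][s^{\pm1}]$.
The first assertion follows from \eqref{dehom} as before.

Radial projection from a fixed interior point identifies $\partial Q$ with $S$ equivariantly,
and $(\cpx\Sigma)_{G_a}$ is the augmented cellular chain complex of $\partial Q/G_a$. This gives the cohomology.
The fixed subspaces of $V$ are rational, so each $G_v$ equals $G_b$ for some $b\in\ZZ M$.
Adding a large multiple of an invariant element of $M^\circ$, we may take $b\in M^\circ$. The last assertion follows.
\end{proof}

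Note that $\rH_{i-1}(S/G_v;\kk)$ is the $i$th local homology of $V/G$ at the image of $v$.
We will use the following two theorems.
\begin{itemize}
\item[(L)] (Lange \cite{La1}) Let $H\subset{\rm O}(m)$ be a finite group generated by elements with $\rank(g-1)\le2$.
Then $\RR^m/H$ is homeomorphic to $\RR^m$ or to a closed half space, and $S^{m-1}/H$ is
a sphere or a closed ball of dimension $m-1$ respectively.
\item[(S)] (Sjerve \cite{Sj}) If an integral homology sphere of dimension $k\ge3$ is covered by $S^k$
and is not simply connected, then $k=3$ and its fundamental group is ${\rm SL}_2(\mathbb F_5)$.
\end{itemize}

\begin{thm}\label{bireflection}
The following are equivalent.
\begin{itemize}
\item[(i)] $\ZZ[M]^G$ is Cohen--Macaulay.
\item[(ii)] $\kk[M]^G$ is Cohen--Macaulay for every field $\kk$.
\item[(iii)] $G$ is generated by bireflections.
\item[(iv)] $G_v$ is generated by bireflections for every $v\in V$.
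\end{itemize}
\end{thm}

The exceptional group in (S) is excluded by the next lemma.

\begin{lem}\label{rational}
No finite subgroup $H$ of ${\rm GL}_4(\QQ)$ maps onto ${\rm SL}_2(\mathbb F_5)$.
\end{lem}

\begin{proof}
Assume the contrary. Take $g$ of order $5$ in the center of a Sylow $5$-subgroup of $H$.
We can identify $\QQ^4$ with $\QQ(\zeta)$, where $\zeta=e^{2\pi i/5}$, so that $g$ is multiplication by $\zeta$.
The elements of $H$ commuting with $g$ are multiplications by roots of unity $\pm\zeta^j$.
So the Sylow subgroup is $\langle g\rangle$, and we may assume that it maps isomorphically onto the upper unitriangular matrices.
The matrix ${\rm diag}(2,3)$ has order $4$ and inverts these by conjugation.
By the Frattini argument, it lifts to an element $h\in H$ normalizing $\langle g\rangle$.
Then $hgh^{-1}=g^{-1}$, so $h(z)=c\bar z$ with $c=h(1)$.
Now $h^2$ has finite order and is multiplication by $c\bar c>0$. Hence $h^2=1$, a contradiction.
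\end{proof}

\noindent{\it The proof of Theorem~\ref{bireflection}.}
The orbit sums form a $\ZZ$-basis of $\ZZ[M]^G$, and $\ZZ[M]^G\otimes\kk=\kk[M]^G$.
So (i) and (ii) are equivalent by \cite[Theorems~2.1.7 and 2.1.10]{BH}.
Taking $v=0$ shows that (iv) implies (iii). By (L) and Theorem~\ref{sphere}, (iii) implies (ii).

For (ii) $\Rightarrow$ (iv), we use a reduction to a free action, as in Lange \cite{La2}.
Assume (ii), and let $H=G_v$ be minimal among the isotropy groups which are not generated by bireflections.
Let $H'\subsetneq H$ be the normal subgroup generated by the bireflections in $H$.
Set $U:=(V^H)^\perp$ and $m:=\dim U$. Since $H'\ne H$, we have $m\ge3$.
Let $S'$ be the unit sphere of $U$. Then $S/H$ is the $(n-m)$-fold suspension of $S'/H$.
As \eqref{CM} holds for all fields, we get
$$\rH_i(S'/H;\ZZ)=0\quad\text{for all }i<m-1.$$

For $u\in S'$ and small $\varepsilon>0$, the group $H_u=G_{v+\varepsilon u}$ is a proper subgroup of $H$.
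By minimality, $H_u\subset H'$. Hence $H/H'$ acts freely on $S'/H'$.
By (L) and Brouwer's fixed point theorem, $S'/H'$ is a sphere.
So $S'/H$ is a closed manifold covered by $S^{m-1}$, with fundamental group $H/H'\ne1$.
Its first homology vanishes, so it is orientable, and it is an integral homology sphere.
The Euler characteristic excludes $m-1=2$. By (S), we have $m=4$ and $H/H'\cong{\rm SL}_2(\mathbb F_5)$.
But $H$ acts faithfully on $U\cong V/V^H$, which is defined over $\QQ$. This contradicts Lemma~\ref{rational}.
\qed

\section{Further discussion}
We return to diagrams of positive monoids, and first explain how the earlier theorems follow from Theorem~\ref{main}.

Orient each cone $\cC(F)$, and let $o_F\in K_{\dim F}$ be the correspondingly signed sum of the maximal flags of $F$.
Then $\partial o_F=\sum_{F'}\epsilon(F,F')\,o_{F'}$, where $F'$ runs over the facets of $F$ and $\epsilon$ is an incidence function.
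Extend $e(\tau,a)$ linearly in $\tau$. The elements $e(o_F,a)$ with $a\in\overline F$ span a subcomplex
$\cpx J(M)\subset\cpx I(M)$, which does not depend on the orientations. The colimit $\cpx J_A:=\varinjlim\cpx J(M_x)$ has the terms
$$J_A^{-i}=\bigoplus_{\dim\cC(M_\sigma)=i}\bigl(\kk[\,\overline{M_\sigma}\,]\otimes\det\bigr)_{G_\sigma}.$$

\begin{prop}\label{cellular}
If the order of every $G_\sigma$ is invertible in $\kk$, then $\cpx J_A\to\cpx I_A$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Filter both complexes by cells. For $M=M_\sigma$ and $G=G_\sigma$, the map on the quotients is
$$(\kk[\,\overline M\,]\otimes\ZZ o_M)_G\longrightarrow(\kk[\,\overline M\,]\otimes K^\circ_\bullet)_G,$$
where $K_\bullet^\circ$ is the quotient of $K_\bullet$ spanned by the flags with $F_\tau=M$. The case $M=0$ is trivial.
Otherwise $K_\bullet^\circ$ is, up to a shift, the chain complex of a cross section of $\cC(M)$ relative to its boundary.
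So its homology is $\ZZ o_M$. Since $(-)_G$ is exact on $\kk G$-modules, the assertion follows.
\end{proof}

For a simplicial poset or a toric face ring, all $G_\sigma$ are trivial, and $\cpx J_A$ is the complex of \cite{Y11,OY,Y15}.

\begin{rem}\label{failure}
The hypothesis of Proposition~\ref{cellular} cannot be dropped. Let $G=\ZZ/2$ exchange the variables of $\kk[x,y]$,
so that $A=\kk[x+y,xy]$. Then $\cpx I_A$ is
$$0\to\kk[x,y]\to\kk[x]\oplus\kk[x,y]_G\to\kk\to0,$$
and $H^{-2}(\cpx I_A)=xy(x-y)A$ is free. If $\chara(\kk)=2$, the class of $xy$ in $J_A^{-2}=\kk[x,y]_G$
is a nonzero cocycle killed by $x+y$. So $\cpx J_A$ is not a dualizing complex.
\end{rem}

\begin{rem}
Let $\kk$ be a field, and let a finite group $G$ act on a simplicial poset $P$.
The $G$-orbits of chains in $P\setminus\{\hat0\}$ form a simplicial poset $P'$, and the rings $A_P^G$ and $A_{P'}$
have the same space $X$. By Theorem~\ref{topological},
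$$\depth A_P^G=\depth A_{P'}.$$
For a boolean algebra $P$, the ring $A_{P'}$ is the one studied by Garsia and Stanton \cite{GS}.
Reiner proved in the appendix to \cite{He} that if it is Cohen--Macaulay, then so is $\kk[t_1,\dots,t_n]^G$.
The above equality shows that the converse also holds over every field.
\end{rem}

Finally, we remove the restriction on the coefficients.

\begin{prop}\label{base}
Let $A$ be the face ring of $\MM$ over $\ZZ$, and $\Lambda$ a noetherian ring with a dualizing complex $\cpx D_\Lambda$.
Then the face ring of $\MM$ over $\Lambda$ is $A\otimes_\ZZ\Lambda$, and $\cpx E_A\otimes_\ZZ\cpx D_\Lambda$ is a dualizing complex for it.
If all $M_x$ are seminormal, then so is $\cpx I_A\otimes_\ZZ\cpx D_\Lambda$.
\end{prop}

\begin{proof}
The $t^a$ with $a\in|\MM|$ form a basis of the face ring over any coefficient ring, which gives the first assertion.
Write $A$ as a quotient of $T=\ZZ[y_1,\dots,y_r]$. Then $T\otimes\cpx D_\Lambda$ is dualizing for $T\otimes\Lambda$.
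Since $A$ is free over $\ZZ$ and has finite projective dimension over $T$, we have
$$\RHom_{T\otimes\Lambda}(A\otimes\Lambda,\,T\otimes\cpx D_\Lambda)[r]\cong\cpx D_A\otimes^{\rm L}_\ZZ\cpx D_\Lambda.$$
The left side is dualizing for $A\otimes\Lambda$. As $\cpx E_A$ and $\cpx I_A$ are bounded complexes of free $\ZZ$-modules,
Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
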